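\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\wt}{\widetilde}

\title[Recovery of a quantum graph with cycles]{Recovery of a quantum graph with cycles from its Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Dirichlet-to-Neumann map determines the combinatorial structure and the edge lengths of a quantum graph with cycles. The lengths need not be generic, and the potentials are unknown. Two classes are treated: critical circular planar graphs whose edges are shortest paths, and graphs with odd interior degrees whose boundary is a zero forcing set. We also solve the discrete Gel'fand problem in the class of all critical circular planar graphs.
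\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the problem of finding an unknown metric graph from measurements at its boundary. Let $\Gamma=\{\V,\E\}$ be a finite connected simple graph with at least one edge. We fix a nonempty set $\partial\V\subset\V$ of boundary vertices, and call $\V^o=\V\setminus\partial\V$ the interior. Each edge $e$ is an interval of length $\ell_e$ carrying a real potential $q_e\in L^2(0,\ell_e)$, and each vertex $v$ carries a real constant $C_v$. For a continuous function $u$ on $\Gamma$, let
$$
(\mathcal Nu)(v)=C_vu(v)-\sum_{e\ni v}u_e'(v),
$$
the derivatives being directed into the edges. For $\lambda$ outside a discrete set, the problem
\begin{equation}\label{BVP}
-u_e''+q_eu_e=\lambda u_e\ \ (e\in\E),\qquad \mathcal Nu=0\ \ \text{on }\V^o,\qquad u=f\ \ \text{on }\partial\V
\end{equation}
is uniquely solvable. The Dirichlet-to-Neumann map (D-N map) $\Lambda(\lambda)f=\mathcal Nu|_{\partial\V}$ is a meromorphic matrix function. We ask whether it determines $\Gamma$ and the lengths $\ell_e$. Our first result uses the following assumptions.

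\medskip\noindent
{\bf (G-1)} \ {\it $\Gamma$ is circular planar and critical: it is drawn in a closed disc and meets the circle exactly in $\partial\V$, no zigzag line is closed or crosses itself, and two zigzag lines cross at most once.}

\medskip\noindent
{\bf (G-2)} \ {\it Every edge is a shortest path between its end points.}

\medskip\noindent
Zigzag lines are defined in \S\ref{SecZigzag}. Condition (G-1) is the usual one in the theory of planar resistor networks. It holds for any part of the square, triangular or hexagonal lattice cut out by a Jordan curve which crosses no edge, and it is preserved by $Y$-$\Delta$ transformations. Condition (G-2) holds whenever the edges are straight segments with their Euclidean lengths. Objects belonging to a second graph are marked with a tilde.

\begin{theorem}\label{Main1}
Let $\Gamma$ and $\wt\Gamma$ satisfy (G-1) with the same boundary vertices on the circle, and let $\Gamma$ satisfy (G-2). If $\Lambda(\lambda)=\wt\Lambda(\lambda)$ on an open interval, then there is a graph isomorphism $\Gamma\to\wt\Gamma$ which fixes $\partial\V$ pointwise and preserves the length and the Dirichlet spectrum of every edge. If all potentials on both graphs are symmetric, $q_e(z)=q_e(\ell_e-z)$, it also preserves the potentials and the constants $C_v$.
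\end{theorem}

For graphs with odd degrees, such as the trivalent networks of carbon, we need neither planarity nor any condition on the lengths. Consider three operations.

\medskip\noindent
{\bf (R-1)} \ Delete an isolated boundary vertex.

\noindent
{\bf (R-2)} \ Delete an edge joining two boundary vertices.

\noindent
{\bf (R-3)} \ Delete a boundary vertex $p$ of degree one whose neighbor $x$ is interior, together with the edge $px$, and make $x$ a boundary vertex.

\medskip\noindent
We call $\Gamma$ {\it reducible} if some sequence of these operations leaves nothing. In other words, $\partial\V$ is a zero forcing set. Every critical graph is reducible. So is a ladder with any number of rungs whose boundary consists of the two rail tips at one end.

\begin{theorem}\label{Main2}
Let $\Gamma$ and $\wt\Gamma$ have the same boundary vertices, and let all their interior vertices have odd degree. Assume that $\Gamma$ is reducible. If $\Lambda(\lambda)=\wt\Lambda(\lambda)$ on an open interval, then there is a graph isomorphism $\Gamma\to\wt\Gamma$ which fixes $\partial\V$ pointwise and preserves all lengths.
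\end{theorem}

If a half-line is attached to each boundary vertex, the S-matrix at the energy $k^2$ is $(ik-\Lambda(k^2))^{-1}(ik+\Lambda(k^2))$. Both theorems therefore hold with the S-matrix on an interval in place of the D-N map.

The proof of Theorem \ref{Main1} has a discrete counterpart, in which (G-1) alone suffices. A {\it discrete Schr\"odinger operator} on $\Gamma$ is a real symmetric matrix $A=(A_{vw})_{v,w\in\V}$ whose off-diagonal entries are negative on the edges and zero elsewhere. Its D-N map is the Schur complement of $A-\lambda$ onto $\partial\V$.

\begin{theorem}\label{Main3}
Let $\Gamma$ and $\wt\Gamma$ satisfy (G-1) with the same boundary vertices on the circle. If discrete Schr\"odinger operators $A$ and $\wt A$ on them have the same D-N map on an open interval, then there is a graph isomorphism $\Gamma\to\wt\Gamma$ which fixes $\partial\V$ pointwise and carries $A$ to $\wt A$.
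\end{theorem}

For trees the problem was solved by Belishev \cite{Bel04}; see also \cite{BrWe05}, \cite{Yur05}, \cite{AvKu08}. In the presence of cycles uniqueness can fail \cite{KuSt02}, \cite{BSS10}, and the known positive results require more. Rationally independent lengths are assumed in \cite{GuSm01}, \cite{KuNo05}. Measurements on the cycles, or variable magnetic fluxes, are used in \cite{Kur24}, \cite{AvEd25}. The boundary control method detects the presence of cycles \cite{BeWa09}. In \cite{AIKM}, \cite{WYB24}, \cite{ABE24}, symmetric potentials are recovered on a lattice which is given in advance.

The closest results are the following two. Bl{\aa}sten, Isozaki, Lassas and Lu \cite{BILL} recover a discrete graph under their two-points condition. With Exner \cite{BEILL}, they deduce the same for quantum graphs on which all edges have one length and one potential. Secondly, Curtis, Ingerman and Morrow \cite{CIM} and Colin de Verdi\`ere, Gitler and Vertigan \cite{CGV} determine a critical resistor network up to $Y$-$\Delta$ transformations; see \cite{AIM18} for an application to lattice defects at one energy. Theorems \ref{Main1} and \ref{Main3} say that this ambiguity disappears when the energy varies. To our knowledge, Theorems \ref{Main1} and \ref{Main2} are the first to recover graphs with many unobserved cycles when the lengths are neither generic nor all equal.

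Our starting point is the method of Ando, Isozaki, Korotyaev and Morioka \cite{AIKM}. They pass to an energy dependent operator on the vertices, probe it with solutions vanishing on one side of a zigzag line, and conclude by analytic continuation and Borg's theorem. Such solutions go back to Curtis and Morrow \cite{CuMo00}. The new point is to insert the boundary data of such a solution into the {\it other}, unknown graph. The resulting solution has a rigid sign pattern, which gives two inequalities (Lemma \ref{Compare}). These decide whether an edge at the boundary of $\Gamma$ is also present in $\wt\Gamma$. For Theorem \ref{Main2} the same decision is made by reduction modulo $2$. The removal of edges from the boundary follows \cite{CIM}; for zero forcing in identification problems see \cite{BuMa09}.

The vertex operator is introduced in \S\ref{SecQG}, the special solutions are studied in \S\ref{SecZigzag}, and the theorems are proved in \S\ref{SecInverse}. We write $d_v$ for the degree of $v$ in the original graph, and $\lambda=-\kappa^2$ with ${\rm Re}\,\kappa>0$.

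\section{Quantum graph}\label{SecQG}

\subsection{Vertex operator}
Parametrize an edge $e=vw$ from $v$ to $w$, and let $\phi(z,\lambda)$ solve $-\phi''+q_e\phi=\lambda\phi$ with $\phi(0)=0$, $\phi'(0)=1$. We put
$$
\phi_e(\lambda)=\phi(\ell_e,\lambda),\qquad a_e(\lambda)=\frac1{\phi_e(\lambda)},\qquad m_{e,w}(\lambda)=\frac{\phi'(\ell_e,\lambda)}{\phi(\ell_e,\lambda)} .
$$
Reversing the edge defines $m_{e,v}$ and does not change $\phi_e$. Every solution on $e$ satisfies $-u_e'(v)=m_{e,v}u(v)-a_eu(w)$. Hence $\mathcal Nu=K(\lambda)(u|_\V)$, where
$$
K_{vv}=C_v+\sum_{e\ni v}m_{e,v},\qquad K_{vw}=-a_e\quad(e=vw),
$$
and the other entries vanish. Thus $\Lambda(\lambda)$ is the Schur complement of $K(\lambda)$ onto $\partial\V$.

We use the following standard facts (see \cite{PoTr87}). The function $\phi_e$ is entire of order $1/2$. Its zeros are real and simple, and they are the Dirichlet eigenvalues of $e$. As $|\kappa|\to\infty$,
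\begin{equation}\label{Asymp0}
\phi_e=\frac{\sinh\kappa\ell_e}{\kappa}+O\Big(\frac{e^{\ell_e{\rm Re}\,\kappa}}{|\kappa|^{2}}\Big),\qquad
\phi'(\ell_e,\lambda)=\cosh\kappa\ell_e+O\Big(\frac{e^{\ell_e{\rm Re}\,\kappa}}{|\kappa|}\Big).
\end{equation}
In particular, for real $\kappa\to\infty$,
\begin{equation}\label{Asymp}
a_e=2\kappa e^{-\kappa\ell_e}(1+o(1)),\qquad K_{vv}=\kappa d_v(1+o(1)).
\end{equation}
By Hadamard's theorem and (\ref{Asymp}), two edges with the same Dirichlet spectrum have the same $\phi_e$ and the same length.

\subsection{Removal of edges}\label{SubRemoval}
We let (R-1)--(R-3) act on $K$ as follows. In (R-1) and (R-3) we delete the row and the column of the deleted vertex. In (R-2) we replace the two entries $-a_e$ by $0$. {\it The remaining diagonal entries are never changed.} The new graph may be disconnected, but each component contains a boundary vertex, and the interior vertices keep all their edges.

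Let $\Lambda$ and $\Lambda^+$ be the Schur complements before and after an operation. For (R-1), $\Lambda$ is the direct sum of $K_{pp}$ and $\Lambda^+$. For (R-2) with $e=pq$, the only change is $\Lambda^+_{pq}=\Lambda^+_{qp}=\Lambda_{pq}+a_e$. For (R-3) with $e=px$, eliminating $x$ last gives
\begin{equation}\label{Spike}
\Lambda_{pp}=K_{pp}-\frac{a_e^2}{\Lambda^+_{xx}},\qquad
\Lambda_{pb}=\frac{a_e\Lambda^+_{xb}}{\Lambda^+_{xx}},\qquad
\Lambda_{bb'}=\Lambda^+_{bb'}-\frac{\Lambda^+_{bx}\Lambda^+_{xb'}}{\Lambda^+_{xx}}
\end{equation}
for $b,b'\in\partial\V\setminus\{p\}$. Therefore $\Lambda$, $K_{pp}$ and $a_e$ determine $\Lambda^+$.

The rest of this subsection applies after any number of operations. For large ${\rm Re}\,\kappa$ we expand the inverse of the interior block of $K$ in a Neumann series, and get
\begin{equation}\label{Walk}
\delta_{pq}K_{pp}-\Lambda_{pq}=\sum\frac{a_{x_0x_1}a_{x_1x_2}\cdots a_{x_{k-1}x_k}}{K_{x_1x_1}\cdots K_{x_{k-1}x_{k-1}}}.
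\end{equation}
The sum is over the walks $p=x_0,x_1,\dots,x_k=q$, $k\ge1$, with $x_1,\dots,x_{k-1}$ interior. For large real $\kappa$ all terms are positive.

\begin{lemma}\label{Basic}
(1) If every walk in (\ref{Walk}) has length at least $\ell$, the sum is $O(\kappa e^{-\kappa\ell})$ as $\kappa\to+\infty$. In particular, $\Lambda_{pp}=\kappa d_p(1+o(1))$.

\noindent
(2) The zeros and poles of $\Lambda_{pp}(\lambda)$ are real and simple. The derivative at a zero is negative, and the residue at a pole is positive.
\end{lemma}

\begin{proof}
(1) By (\ref{Asymp}), the walks with $k$ steps contribute at most $\kappa C^ke^{-\kappa\max(\ell,\,k\ell_0)}$, where $\ell_0=\min_e\ell_e$ and $C$ is a constant. We sum over $k$.

(2) Let ${\rm Im}\,\lambda>0$. By Green's formula, the $2\times2$ block which an edge contributes to $K$ has negative definite imaginary part. Our matrix is a sum of such blocks, of diagonal entries of such blocks, and of real constants, and each vertex receives a contribution from some edge. Hence ${\rm Im}\,K<0$. Since $(\Lambda f,f)=(Kw,w)$ when $w=f$ on $\partial\V$ and $Kw=0$ on $\V^o$, we get ${\rm Im}\,\Lambda_{pp}<0$. A meromorphic function which is real on ${\bf R}$ and has this property satisfies (2).
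\end{proof}

\begin{lemma}\label{Square}
Suppose that $M$ and $\wt M$ have the properties in Lemma \ref{Basic} (2), and that $\phi_e^2M=\phi_{\wt e}^{\,2}\wt M$ for two edges $e$, $\wt e$. Then $\phi_e=\phi_{\wt e}$.
\end{lemma}

\begin{proof}
Let $\mu$ be a zero of $\phi_e$ but not of $\phi_{\wt e}$. Then $(\phi_e/\phi_{\wt e})^2\sim\gamma(\lambda-\mu)^2$ with $\gamma>0$. So $M$ has a pole and $\wt M$ has a zero at $\mu$, and $\wt M'(\mu)=\gamma\,{\rm Res}_\mu M>0$. This is impossible. By symmetry, the two edges have the same Dirichlet spectrum.
\end{proof}

\subsection{Passage to a resistor network}\label{SubNetwork}
Call a real symmetric matrix $K$ {\it admissible} if $K_{vw}=-a_{vw}<0$ on the edges, the other off-diagonal entries vanish, and the interior block is positive definite. The matrices $K(\lambda)$ and $A-\lambda$ are admissible for large negative $\lambda$. A positive definite matrix with non-positive off-diagonal entries has a non-negative inverse. Therefore the solution of $Kh=0$ on $\V^o$, $h=1$ on $\partial\V$, is non-negative, and it is positive because each component meets the boundary.

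Put $c_{vw}=a_{vw}h(v)h(w)$. This is the discrete Liouville transform (cf. \cite{BGM}), and
$$
h(v)\,\big(K(hu)\big)(v)=\sum_{w\sim v}c_{vw}\big(u(v)-u(w)\big)+h(v)(Kh)(v)\,u(v).
$$
Thus $K(hu)=0$ on $\V^o$ if and only if $u$ is harmonic on $\V^o$ for the conductances $c_{vw}$. The {\it response matrix} of this network, which sends boundary voltages to boundary currents, is $\Lambda-{\rm diag}(\Lambda{\bf 1})$. It depends only on $\Lambda$.

\section{Zigzag lines and special solutions}\label{SecZigzag}

\subsection{Critical graphs}
In this section, graphs are drawn in a closed disc $D$ and meet $\partial D$ exactly in $\partial\V$. They may be disconnected, provided that each component contains a boundary vertex. The {\it faces} are the components of $D\setminus\Gamma$.

Mark the midpoint of each edge, and two points of $\partial D$ close to each boundary vertex, one on either side. Around each vertex draw a curve through the midpoints of its edges. This curve is closed for an interior vertex, and joins the two marked points for a boundary vertex. Four arcs meet at each midpoint. Continuing each arc into the opposite one, we obtain the {\it zigzag lines}, or simply {\it lines}.

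The lines cut $D$ into {\it cells}. Each cell corresponds to a vertex or to a face, and we identify it with that vertex or face. Cells with a common side are of different kinds. The crossings correspond to the edges: two opposite cells at a crossing are the ends of the edge, and the other two are faces. The marked points cut $\partial D$ into {\it segments}.

From now on, all graphs in this section are critical. Then every interior vertex has degree at least $3$, since degree $1$ or $2$ produces a self-crossing or a double crossing. Moreover, {\it a cell has at most one side on any given line}. Indeed, the crossings divide a line into pieces, any two of which are separated by another line. We quote one result on networks.

\begin{theorem}[\cite{CIM}, \cite{CGV}]\label{CIMtheorem}
If two critical networks with positive conductances and the same boundary have the same response matrix, their graphs are related by $Y$-$\Delta$ transformations. In particular, their lines join the marked points of $\partial D$ in the same pairs.
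\end{theorem}

For disconnected graphs this is applied to each component, the components being visible in the block structure of the response matrix.

The next lemma is a form of Steinitz's lemma on empty triangles. By {\it chords} in a topological disc $U$ we mean finitely many simple arcs with distinct ends on $\partial U$, any two crossing at most once and no three concurrent. Let $J$ be an arc of $\partial U$. A {\it triangle on $J$} is one of the four regions formed by two crossing chords, such that its part of $\partial U$, called the base, lies in $J$. A {\it cap on $J$} is a region bounded by one chord and a subarc of $J$.

\begin{lemma}\label{Steinitz}
Assume that every chord has an end on $J$. If two chords cross, or if some chord has both ends on $J$, then some cell is a triangle or a cap on $J$.
\end{lemma}

\begin{proof}
If there is no crossing, take an innermost cap. Otherwise, follow a chord having a crossing from an end on $J$ to its first crossing. The chord met there also has an end on $J$. So there is a triangle on $J$ one of whose two sides is not crossed. Take such a triangle which is minimal under inclusion.

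Suppose that its other side is crossed, and consider the crossing nearest to $J$. The chord entering there cannot leave through either side, so it ends on the base. This yields a smaller triangle with an uncrossed side, a contradiction. Hence any chord entering our triangle lies entirely in it. By minimality these chords do not cross each other. If there are any, an innermost one bounds a cap which is a cell. If there are none, the triangle is a cell.
\end{proof}

\begin{lemma}\label{Reduce}
(1) The operations (R-1)--(R-3) preserve criticality. In (R-3), $x$ takes the place of $p$ on the circle.

\noindent
(2) A nonempty critical graph without isolated vertices has a triangular cell whose base is a segment. This cell is either a boundary vertex of degree one, or a face bounded by one edge which joins consecutive boundary vertices.
\end{lemma}

\begin{proof}
(1) Operation (R-1) removes a line, and (R-3) shortens two lines. In (R-2) the edge $e$ divides $D$ into two parts, and only the two lines through its midpoint pass from one part to the other. After the deletion, their four halves form two new lines, each with one half in either part. These do not cross each other. Any other line stays in one part, hence crosses each of them at most once.

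(2) Apply Lemma \ref{Steinitz} with $U=D$ and an arc $J$ containing all marked points. No cell is a cap, since a line without crossings surrounds an isolated vertex.
\end{proof}

\subsection{Special solutions}
Fix positive conductances $c_e$. A {\it harmonic pair} is a real function $F$ on the cells such that, for each directed edge $e=xy$ with the face $f$ on its left and the face $g$ on its right,
\begin{equation}\label{CR}
F(f)-F(g)=c_e\big(F(y)-F(x)\big).
\end{equation}
The restriction of $F$ to $\V$ is harmonic on $\V^o$. Conversely, each harmonic function extends to a harmonic pair, uniquely up to a constant on the faces. As we move along $\partial D$ past a boundary vertex, the value on the faces jumps by the current at that vertex. Consequently, if two networks have the same response matrix, each harmonic pair on one has a counterpart on the other with the same values on all segments.

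Take a segment $I$, and turn the disc so that $I$ is at the top. Let $C_0$ be the cell containing $I$, and let $\alpha$ and $\beta$ be the lines starting at the left and right ends of $I$. The line $\alpha$ divides $D$ into two parts $D_0$ and $D_1$, where $C_0\subset D_1$. We call a harmonic pair a {\it special solution} for $I$ if
$$
F=0\ \text{ on all cells in } D_0,\qquad F(C_0)=1 .
$$
These are the solutions used in \cite{AIKM} for the hexagonal lattice. The following lemma is essentially known (cf. \cite{CuMo00}, \cite{Joh12}).

\begin{lemma}\label{Special}
(1) A harmonic pair which vanishes on the segments in $D_0$ vanishes on all cells in $D_0$.

\noindent
(2) A special solution exists.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Steinitz} to $U=D_i$ and $J=D_i\cap\partial D$. Every chord has an end on $J$, because a line crosses $\alpha$ at most once. Push $J$ across the cap given by the lemma, or across the triangle and its apex, and repeat. In the end only disjoint chords from $J$ to $\alpha$ are left, and all remaining cells touch both $J$ and $\alpha$.

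(1) When $J$ is pushed across a triangle, three of the four cells at the apex already touch $J$, and (\ref{CR}) determines the value on the fourth. A push across a cap brings no new cell into contact with $J$. Hence the value $0$ spreads over $D_0$.

(2) Put $F=0$ in $D_0$, and let $C_0,C_1,\dots$ be the cells of $D_1$ along $\alpha$. At the $j$-th crossing $e_j$ on $\alpha$, (\ref{CR}) takes the form $F(C_j)=\pm c_{e_j}^{\pm1}F(C_{j-1})$. This defines $F$ along $\alpha$, starting from $F(C_0)=1$. Now undo the pushes in $D_1$. Define $F$ on each restored triangle by (\ref{CR}) at its apex, and arbitrarily on each restored cap.
\end{proof}

\subsection{Signs of a special solution}
Assume that $\alpha$ and $\beta$ cross. Let $T$ be the closed triangle with base $I$ and sides on $\alpha$ and $\beta$. The {\it height} $n(C)$ of a cell $C$ is the number of lines separating it from $C_0$.

\begin{lemma}\label{Sign}
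Let $F$ be a special solution for $I$. If the cell of a vertex $y$ meets $T$ and lies in $D_1$, then
$$
(-1)^{\lfloor n(y)/2\rfloor}F(y)>0 .
$$
Moreover, $C_0$ is the only cell of height $0$ which meets $T$.
\end{lemma}

\begin{proof}
No line ends in the interior of $I$. Hence each line which enters $T$ crosses it once, from $\alpha$ to $\beta$. Let $U$ be a thin neighborhood of $T$ in $D$. Let $J$ be the arc of $\partial U$ which starts in $I$, passes the left end of $I$, runs down along $\alpha$ in $D_0$, and stops just beyond $\beta$, in the cell opposite to $T$ at the apex. Every chord of $U$ has exactly one end on $J$. The successive cells along $J$ have heights $0,1,2,\dots$. The first is $C_0$, and the others lie in $D_0$.

By Lemma \ref{Steinitz}, we can push $J$ to the right across all crossings in $U$, one at a time. At each step, let $L$ be the triangle which is left behind, $N$ and $S$ the cells above and below it along $J$, and $R$ the cell which replaces it. The heights of $N,L,R,S$ are $j-1,j,j,j+1$ for some $j\geq1$. This proves the last assertion. The relation (\ref{CR}) reads
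\begin{equation}\label{Sweep}
F(R)=F(L)+
\begin{cases}
c_e^{-1}\big(F(N)-F(S)\big)&\text{if $L,R$ are vertices},\\
c_e\big(F(S)-F(N)\big)&\text{if $L,R$ are faces}.
\end{cases}
\end{equation}
Put $\varepsilon(C)=(-1)^{\lfloor n(C)/2\rfloor}$ for vertices and $\varepsilon(C)=(-1)^{\lceil n(C)/2\rceil}$ for faces. We have $\varepsilon(R)=\varepsilon(L)$. In the first case of (\ref{Sweep}), $\varepsilon(R)=\varepsilon(N)=-\varepsilon(S)$, and in the second case $\varepsilon(R)=\varepsilon(S)=-\varepsilon(N)$. So $G=\varepsilon F$ satisfies
$$
G(R)=G(L)+c_e^{\mp1}\big(G(N)+G(S)\big).
$$
At the start, $G(C_0)=1$ and $G=0$ on the other cells along $J$. The cell $N$ is never in $D_0$, because the crossing is in $T$ and $N$ is the lowest in height of its four cells. Thus $N$ is either $C_0$ or a cell obtained at an earlier step. By induction, $G(R)>0$ at every step. Every cell of $D_1$ which meets $T$, other than $C_0$, occurs as some $R$.
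\end{proof}

The recursion (\ref{Sweep}) is the familiar one behind the total positivity of wiring diagrams. We now use it to compare two different graphs.

\begin{lemma}\label{Compare}
Let $K$ and $\wt K$ be admissible matrices on critical graphs $\Gamma$ and $\wt\Gamma$ with the same boundary and the same Schur complement $\Lambda$. Let $I$ be the base of a triangular cell of $\Gamma$.

\noindent
(1) Suppose that this cell is a face, bounded by the edge $e=pq$. Then the face of $\wt\Gamma$ at $I$ is bounded by a path $p=z_0,z_1,\dots,z_m=q$ whose intermediate vertices are distinct and interior, and
\begin{equation}\label{EdgeIneq}
a_e\le\frac{\wt a_{z_0z_1}\wt a_{z_1z_2}\cdots\wt a_{z_{m-1}z_m}}{\det\big(\wt K_{z_iz_j}\big)_{1\le i,j\le m-1}} .
\end{equation}
If $m=1$, then $a_e=\wt a_{pq}$.

\noindent
(2) Suppose that this cell is a vertex $p$. Then $K_{pp}\ge\wt K_{pp}$, with equality if and only if $p$ has degree one in $\wt\Gamma$.
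\end{lemma}

\begin{proof}
The two networks of \S\ref{SubNetwork} have the same response matrix. By Theorem \ref{CIMtheorem}, the lines $\alpha$ and $\beta$ have the same ends in both graphs. So they also cross in $\wt\Gamma$, and $D_0$ contains the same segments. Let $F$ be a special solution for $I$ on $\Gamma$, and $\wt F$ its counterpart on $\wt\Gamma$. By Lemma \ref{Special} (1), $\wt F$ is a special solution too. On the vertices put $w=hF$ and $\wt w=\wt h\wt F$. Then $Kw$ and $\wt K\wt w$ vanish in the interior, $w$ and $\wt w$ have the same boundary value $f$, and
\begin{equation}\label{Flux}
(Kw)(p)=(\Lambda f)(p)=(\wt K\wt w)(p).
\end{equation}
In what follows, $T$, $C_0$ and the heights refer to $\wt\Gamma$.

(1) Let $p$ be the end of $e$ to the left of $I$. The cell $C_0\subset T$ is bounded by $I$ and by sides on distinct lines, the first being $\alpha$ and the last $\beta$. The cells across these sides are distinct vertices $z_0=p,z_1,\dots,z_m=q$ of height $1$. Consecutive ones are joined by the edges at the corners of $C_0$. The cells $z_1,\dots,z_{m-1}$ lie in $T$, so these vertices are interior.

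In both graphs the cell $p$ lies in $D_0$ and has only one corner on $\alpha$. Hence all neighbors of $p$ but one lie in $D_0$, and (\ref{Flux}) becomes
\begin{equation}\label{Flux1}
a_ef(q)=\wt a_{pz_1}\wt w(z_1).
\end{equation}
Here $f(q)>0$ by Lemma \ref{Sign}. This proves the assertion for $m=1$.

Let $1\le i\le m-1$. A neighbor $y$ of $z_i$ meets $T$ and has height $1$ or $3$. If the height is $1$, a face at the edge $z_iy$ has height $0$. This edge is then a corner of $C_0$, and $y=z_{i\pm1}$. If the height is $3$, then $\wt w(y)\le0$ by Lemma \ref{Sign}. Therefore $Z=(\wt K_{z_iz_j})_{1\le i,j\le m-1}$ is tridiagonal, and the equation at $z_i$ gives
$$
\sum_{j=1}^{m-1}Z_{ij}\wt w(z_j)\le\delta_{i,m-1}\,\wt a_{z_{m-1}q}\,f(q).
$$
The matrix $Z^{-1}$ has non-negative entries, and
$$
(Z^{-1})_{1,m-1}=\wt a_{z_1z_2}\cdots\wt a_{z_{m-2}z_{m-1}}/\det Z .
$$
We insert the resulting bound for $\wt w(z_1)$ in (\ref{Flux1}) and obtain (\ref{EdgeIneq}).

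(2) Now $f(p)=1$, and the only neighbor of $p$ in $\Gamma$ lies in $D_0$. So (\ref{Flux}) becomes
$$
K_{pp}=\wt K_{pp}-\sum_{y\sim p}\wt a_{py}\wt w(y).
$$
The neighbors $y$ of $p$ in $\wt\Gamma$ meet $T$ and have height $2$. Exactly one corner of $p$ is on $\alpha$, and the corresponding neighbor lies in $D_0$. Every other neighbor lies in $D_1$, and there $\wt w(y)<0$ by Lemma \ref{Sign}.
\end{proof}

\section{Inverse problem}\label{SecInverse}
By analytic continuation, the D-N maps in each of the three theorems agree for all $\lambda$. We shall perform the same operations (R-1)--(R-3) on both graphs. When (R-3) is used, the two new boundary vertices are identified, and at each removal the two removed edges are identified. This identification preserves incidence. When nothing is left of $\Gamma$, nothing is left of $\wt\Gamma$, since each of its components contains a boundary vertex. At that point the identification is a graph isomorphism.

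\subsection{Planar quantum graphs}\label{SubPlanar}
We prove Theorem \ref{Main1}. The induction hypothesis is the following: the two remaining graphs are critical with the same boundary, $\Lambda=\wt\Lambda$ for the matrices of \S\ref{SubRemoval}, $\phi_e=\phi_{\wt e}$ for all removed edges, and $K_{vv}=\wt K_{vv}$ for all removed vertices. We show that one more operation can be performed. Criticality is preserved by Lemma \ref{Reduce}, and (G-2) passes to subgraphs. Lemma \ref{Compare} is applied for each large negative $\lambda$, and the identities so obtained extend to all $\lambda$.

\medskip\noindent
{\it 1st step (degrees)}. By Lemma \ref{Basic} (1), $d_p=\wt d_p$ for each current boundary vertex $p$. The same number of edges at $p$ has been removed from both graphs. Hence $p$ has the same degree in the two remaining graphs.

If this degree is $0$, then $K_{pp}=\Lambda_{pp}=\wt K_{pp}$, and we apply (R-1). If there is no isolated vertex, Lemma \ref{Reduce} (2) provides a triangular cell of $\Gamma$, which is treated in the next two steps.

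\medskip\noindent
{\it 2nd step (the cell is a face)}. Let $e=pq$ be its edge, and let $L$ be the length of the path $z_0,\dots,z_m$ in $\wt\Gamma$ given by Lemma \ref{Compare} (1). By (\ref{Asymp}), the right-hand side of (\ref{EdgeIneq}) is
\begin{equation}\label{Path}
2\kappa e^{-\kappa L}\,\theta\,(1+o(1)),\qquad \theta=\prod_{i=1}^{m-1}\frac{2}{\wt d_{z_i}}\le\Big(\frac23\Big)^{m-1}.
\end{equation}
The term of this path in the expansion (\ref{Walk}) of $-\wt\Lambda_{pq}$ also has the form (\ref{Path}), and the other terms are positive. On the other hand, (G-2) and Lemma \ref{Basic} (1) give $-\Lambda_{pq}=O(\kappa e^{-\kappa\ell_e})$. Hence $L\ge\ell_e$. Now (\ref{EdgeIneq}) and (\ref{Asymp}) yield
$$
1\le e^{-\kappa(L-\ell_e)}\,\theta\,(1+o(1))\le\Big(\frac23\Big)^{m-1}(1+o(1)),
$$
so that $m=1$. Thus $\wt\Gamma$ has an edge $\wt e=pq$, and $a_e=a_{\wt e}$. We apply (R-2).

\medskip\noindent
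{\it 3rd step (the cell is a vertex $p$)}. By the 1st step, $p$ has degree one in both graphs. Let $e=px$ and $\wt e=p\wt x$ be its edges. Lemma \ref{Compare} (2) gives $K_{pp}=\wt K_{pp}$. By (\ref{Walk}), $x$ is a boundary vertex if and only if $\Lambda_{pp}=K_{pp}$, and likewise for $\wt x$. So $x$ and $\wt x$ are both boundary vertices or both interior.

In the first case, the $p$-th row of $\Lambda$ consists of the entries of $K$, and also of those of $\wt K$. Hence $x=\wt x$ and $a_e=a_{\wt e}$, and we apply (R-2).

In the second case we apply (R-3). The first formula in (\ref{Spike}) gives
$$
\phi_e^2\,\Lambda^+_{xx}=\phi_{\wt e}^{\,2}\,\wt\Lambda^+_{\wt x\wt x}.
$$
Lemmas \ref{Basic} (2) and \ref{Square} imply $\phi_e=\phi_{\wt e}$, and then (\ref{Spike}) gives $\Lambda^+=\wt\Lambda^+$.

\medskip\noindent
{\it 4th step (conclusion)}. The induction ends with an isomorphism under which $K(\lambda)=\wt K(\lambda)$. Corresponding edges have the same $\phi_e$, hence the same length and Dirichlet spectrum. A symmetric potential on a given interval is determined by its Dirichlet spectrum (Borg's theorem \cite{Borg}, \cite{PoTr87}). So in the symmetric case the potentials agree. Then the functions $m_{e,v}$ agree, and $K_{vv}=\wt K_{vv}$ gives $C_v=\wt C_v$. Theorem \ref{Main1} is proved.

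\subsection{Quantum graphs with odd degrees}
We prove Theorem \ref{Main2}. Let $K^{(0)}$ and $\Lambda^{(0)}$ correspond to the same metric graph with $q_e=0$ and $C_v=0$. Then
\begin{equation}\label{Free}
\frac{a^{(0)}_e}{\kappa}=2\omega_e,\quad \omega_e=\sum_{k\ge0}e^{-(2k+1)\kappa\ell_e},\qquad
\frac{K^{(0)}_{vv}}{\kappa}=d_v+2\sum_{e\ni v}\sum_{k\ge1}e^{-2k\kappa\ell_e}.
\end{equation}
By (\ref{Walk}), $\kappa^{-1}\Lambda^{(0)}=\sum_tB_te^{-\kappa t}$, where $t\geq 0$ runs over a discrete set. This series converges absolutely for large ${\rm Re}\,\kappa$.

\medskip\noindent
{\it 1st step (removal of the potentials)}. Let $\kappa=\sigma+i\tau$, with $\sigma$ large and fixed, and let $\tau\to+\infty$. By (\ref{Asymp0}), $\kappa^{-1}(K-K^{(0)})\to0$. The interior block of $\kappa^{-1}K^{(0)}$ has a uniformly bounded inverse, since it is close to ${\rm diag}(d_v)$. Hence $\kappa^{-1}(\Lambda-\Lambda^{(0)})\to0$, and
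$$
B_te^{-\sigma t}=\lim_{s\to\infty}\frac1s\int_s^{2s}e^{i\tau t}\,\kappa^{-1}\Lambda(-\kappa^2)\,d\tau .
$$
Thus $\Lambda$ determines $\Lambda^{(0)}$. We may therefore assume that all $q_e$ and $C_v$ vanish on both graphs.

We follow a sequence of operations which reduces $\Gamma$. The induction hypothesis is that $\Lambda=\wt\Lambda$ and that corresponding removed edges have equal lengths. The remaining interior vertices still have odd degrees. As in \S\ref{SubPlanar}, each boundary vertex has the same degree in the two remaining graphs. This settles (R-1).

\medskip\noindent
{\it 2nd step (parity)}. Let $\mathcal R$ be the ring of formal series $\sum_tb_te^{-\kappa t}$, where $t\ge0$ takes finitely many values in each bounded interval, and the $b_t$ are rational numbers with odd denominators. If $v$ is interior, then $d_v$ is odd, and (\ref{Free}) shows that $\kappa/K_{vv}\in\mathcal R$. A walk with $k$ steps therefore contributes to $\kappa^{-1}\Lambda_{pq}$ an element of $2^k\mathcal R$. For distinct boundary vertices $p,q$ we obtain
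$$
-\frac{\Lambda_{pq}}{2\kappa}\equiv
\begin{cases}
\omega_e&\text{if $e=pq$ is an edge},\\
0&\text{otherwise}
\end{cases}
\pmod{2\mathcal R}.
$$
So $p$ and $q$ are adjacent if and only if some coefficient of $-\Lambda_{pq}/2\kappa$ has an odd numerator. In that case $\ell_e$ is the least exponent $t$ for which this happens. Hence the two graphs have the same edges between boundary vertices, with the same lengths. This settles (R-2).

\medskip\noindent
{\it 3rd step (pendant edges)}. Let $p$ have degree one in $\Gamma$, with an interior neighbor $x$, and let $e=px$. Then $p$ has degree one in $\wt\Gamma$, and its neighbor there is interior by the 2nd step. Let $\rho_p$ be the sum of $\coth\kappa\ell_{e'}$ over the edges $e'$ at $p$ which have already been removed. It is the same for both graphs. By (\ref{Spike}) and Lemma \ref{Basic} (1), as $\kappa\to+\infty$,
$$
\frac{\Lambda_{pp}}{\kappa}-\rho_p=\coth\kappa\ell_e-\frac{\kappa}{\Lambda^+_{xx}\sinh^2\kappa\ell_e}
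=1+2e^{-2\kappa\ell_e}\Big(1-\frac2{d_x}+o(1)\Big).
$$
Since $d_x\ne2$, this determines $\ell_e$, and with it $a_e$ and $K_{pp}$. By (\ref{Spike}), $\Lambda^+=\wt\Lambda^+$. This settles (R-3) and proves Theorem \ref{Main2}.

\subsection{Discrete operators}
We prove Theorem \ref{Main3}, using $K=A-\lambda$. As $\lambda\to-\infty$,
$$
\Lambda_{pq}(\lambda)=A_{pq}-\lambda\delta_{pq}+\lambda^{-1}\sum_{x\in\V^o}A_{px}A_{xq}+O(\lambda^{-2}).
$$
Hence $A$ and $\wt A$ agree on $\partial\V\times\partial\V$, and
\begin{equation}\label{Moment}
\sum_{x\in\V^o}A_{px}^2=\sum_{x\in\wt\V^o}\wt A_{px}^2,\qquad p\in\partial\V .
\end{equation}
We delete all edges between boundary vertices from both graphs. By (\ref{Moment}) the same boundary vertices are then isolated, and we delete them too.

If anything is left, Lemma \ref{Reduce} (2) gives a boundary vertex $p$ of degree one in $\Gamma$, with an interior neighbor $x$. Since $K_{pp}=\wt K_{pp}$, Lemma \ref{Compare} (2) shows that $p$ has degree one in $\wt\Gamma$ as well. Its neighbor $\wt x$ is interior, and (\ref{Moment}) gives $A_{px}=\wt A_{p\wt x}$. We apply (R-3). By (\ref{Spike}), the two smaller operators have the same D-N map. Induction on the number of vertices completes the proof.

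\subsection{Remarks on the assumptions}
(1) The symmetry of the potentials is needed in the last assertion of Theorem \ref{Main1}. Take an equilateral triangle whose three vertices form the boundary, and put one non-symmetric potential on each edge. Orienting all edges clockwise, or all counterclockwise, gives the same $K(\lambda)$.

(2) Criticality cannot be omitted from Theorem \ref{Main3}. Take four boundary vertices, two non-adjacent interior vertices, and let the boundary and interior blocks of $A$ vanish. Let the two columns of $-A$ joining the interior to the boundary be $(1,1,0,0)$ and $(1,1,\sqrt2,\sqrt2)$ for one graph, and $(0,0,1,1)$ and $(\sqrt2,\sqrt2,1,1)$ for the other. Both graphs are circular planar and have the same D-N map, but no isomorphism between them fixes the boundary.

(3) Theorem \ref{Main3} is not contained in \cite{BILL}. Take a path $w_1\cdots w_5$, a vertex $x$ adjacent to $w_2,w_3,w_4$, and a vertex $y$ adjacent to $x,w_1,w_5$. Attach two pendant boundary vertices to each $w_i$. Tracing the ten lines shows that this graph is critical. No boundary vertex is fewer edges away from $x$ than from $w_3$, so the two-points condition fails for $\{x,w_3\}$.

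(4) Condition (G-2) is used only for the inequality $L\ge\ell_e$ in \S\ref{SubPlanar}. By Theorem \ref{Main2}, it is not needed to recover the metric graph when all interior degrees of both graphs are odd. We do not know whether it can be dropped from Theorem \ref{Main1} in general.

\end{document}
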